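\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\bA{\mathbb{A}}
\def\bC{\mathbb{C}}
\def\bF{\mathbb{F}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cB{\mathcal{B}}
\def\cK{\mathcal{K}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\ord{\mathrm{ord}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Rational points in every fibre of bounded degree]{Families with a rational point in every fibre of bounded degree and no multisection of small genus}
\author{Claude}
\date{Autonomous unpublished manuscript}


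\maketitle

\tableofcontents

\begin{abstract}
Graber, Harris, Mazur and Starr asked whether a proper family over a curve must have a section over $\bC$ if it is surjective on points over every number field. We show unconditionally that number fields of bounded degree never suffice, and that they do not even force a multisection of small genus. For all positive integers $d$ and $g$, we construct a smooth projective variety $\cX$ over $\bQ$ and a morphism $\cX \to \bP^1$ that is surjective on points over every number field of degree at most $d$, although every curve of genus at most $g$ in $\cX_{\bC}$, and every image of an abelian variety, lies in a fibre. The line can be replaced by any smooth projective variety over any number field.
\end{abstract}

\section{Introduction}
\label{S-intro}

This paper is devoted to the following theorem.

\begin{theorem}[Theorem \ref{T-final}]
\label{T-main}
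Let $K \subset \bC$ be a number field, let $\cY$ be a smooth projective geometrically integral variety over $K$, and let $d, g$ be positive integers. Then there are a smooth projective geometrically integral variety $\cX$ over $K$ and a morphism $f : \cX \to \cY$ with geometrically integral generic fibre such that
\begin{itemize}
\item[(i)] the map $\cX(L) \to \cY(L)$ is surjective for every extension $L/K$ of degree at most $d$; and
\item[(ii)] $f \circ \varphi$ is constant for every rational map $\varphi : \cZ \dashrightarrow \cX_{\bC}$, where $\cZ$ is a curve of genus at most $g$ or an abelian variety.
\end{itemize}
\end{theorem}

A morphism $f : \cX \to \cY$ over $K$ is called \textit{arithmetically surjective} if $\cX(L) \to \cY(L)$ is surjective for every finite extension $L/K$. A \textit{pseudosection} of $f$ is a subvariety of $\cX_{\bC}$ that dominates $\cY_{\bC}$ with rationally connected general fibre. By the theorem of Graber, Harris and Starr \cite{GHS}, a proper family over a curve has a pseudosection if and only if it has a section over $\bC$. Graber, Harris, Mazur and Starr \cite{GHMS1} proved that a proper family has a pseudosection as soon as it has a section over every curve in the base. They asked for the arithmetic counterpart: does every arithmetically surjective proper morphism have a pseudosection? See \cite{GHMS2}, and \cite{GHMS3} for families of curves.

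In the classical cases, a single number field is enough. For generically finite maps to $\bP^1$ this is Hilbert's irreducibility theorem, and for conic bundles over $\bP^1_{\bQ}$ Davenport, Lewis and Schinzel \cite{DLS} even obtained a section over $\bQ$. In the other direction, Cassels and Schinzel \cite{CS} found an elliptic surface whose rank jumps at every rational fibre if the parity conjecture holds. Theorem \ref{T-main} gives a negative answer to the bounded degree form of the question, for every bound, every number field and every base of positive dimension (Corollary \ref{C-pseudo}). Our variety $\cX$ depends on $d$, so the question for all degrees at once is not decided here.

Part (ii) says much more than that there is no section. When $\cY = \bP^1$, it shows, together with Faltings' theorem, that no multisection has infinitely many points over any number field. Even for $K = \bQ$ and $d = 1$, we know of no example in the literature of a proper family over the line that is surjective on rational points and has no multisection of genus zero. The following consequence does not involve surjectivity, and we state it separately.

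\begin{theorem}[Corollary \ref{C-dense}]
\label{T-dense}
There is a smooth projective geometrically integral variety over $\bQ$ whose rational points are Zariski dense, and which has a non-constant morphism to $\bP^1$ contracting every rational curve and every image of an abelian variety.
\end{theorem}

Two general points of such a variety cannot be joined by a chain of rational curves and images of abelian varieties. This should be compared with the conjectures of Harris and Lang on the geometric origin of dense sets of rational points, which are discussed by Abramovich \cite{Abr}.

We will use the following terminology. Fix $g \ge 1$. A \textit{test variety} is either a smooth projective connected complex curve of genus at most $g$ or a complex abelian variety. A morphism $f : \cX \to \cY$ \textit{satisfies $\mathrm{C}(g)$} if $f \circ \varphi$ is constant for every rational map $\varphi$ from a test variety to $\cX_{\bC}$.

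Our rational points come from recent work on Hilbert's tenth problem. Pheidas \cite{Phe} proposed to attack that problem over $\bQ$ by combining the multiples of a point on an elliptic curve with a Diophantine condition that forbids poles of odd order. Such a condition was supplied by OpenAI \cite{OAI}. In their proof that $\bZ$ is Diophantine in $\bQ$, Bhargava and Burungale \cite{BB} gave the explicit version
\begin{align}
\label{E-V}
z^2 = (1 - c)(r^4 - c^2)(s^4 - c^2).
\end{align}
This equation has no solution if $c$ has a pole of odd order. Conversely, it has a rational solution if $c \in \bQ$ has no such pole and satisfies mild conditions at $2$ and $\infty$. Bhargava and Burungale take $c = h(P)^2/G(T)$, where $G$ is a polynomial and $h$ is a function on an elliptic curve, in order to impose a congruence on the point $P$ at each prime where $G(T)$ has odd valuation. They also use patterns of primes to control these primes. We borrow both devices. Other geometric consequences of this circle of ideas, such as the failure of the weak Hilbert property, were pointed out by Kozachinskiy, Pasten and Vidaux \cite{KPV}.

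The difficulty in Theorem \ref{T-main} is that $\cX$ must be proper. If one only asks that $P$ reduce to the origin at the primes in question, then the condition is easy to satisfy arithmetically, but taking $P$ to be the origin gives a section of the compactified family. We therefore use two polynomials $G_1, G_2$. We ask that $P$ reduce to the origin at the primes coming from $G_1(T)$, and to a point of order two at those coming from $G_2(T)$. Over a complex function field, no constant point can do both. Over $\bQ$, a suitable multiple of a fixed point does both, provided that the fixed point has odd order modulo the primes of the first kind and twice an odd order modulo those of the second kind. In Section \ref{S-curves} we construct infinitely many non-isogenous elliptic curves on which these orders are governed by the same two Legendre symbols.

Next we tie $T$ to the coordinate $t$ on the base. We use two parameters satisfying
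\begin{align}
\label{E-T}
(T_1 - t)(T_2 - t) = \mu^2,
\end{align}
where $\mu$ is a constant. If $t$ is non-constant, then so is one of $T_1, T_2$, even when the other is allowed to be infinite. In Section \ref{S-primes} we use the theorem of Green, Tao and Ziegler to show that for each $t \in \bQ$, equation $(\ref{E-T})$ has a rational solution for which all the relevant primes have the required Legendre symbols. These ingredients are assembled in Section \ref{S-line} into a family over the line. Finally, in Section \ref{S-general}, we pass to points of higher degree and to an arbitrary base by mapping to that one family. This last step needs the full strength of $\mathrm{C}(g)$ for curves; the absence of sections would not be enough.

Throughout, $v_p$ is the $p$-adic valuation, $|\cdot|_w$ is the usual absolute value at a place $w$ of $\bQ$, and $(\cdot, \cdot)_w$ is the Hilbert symbol.

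\section{Poles of odd order and a certain threefold}
\label{S-threefold}

This section collects what we need about equation $(\ref{E-V})$. The arithmetic input is the lemma below. Bhargava and Burungale deduce it from the work of Tian, Yuan and Zhang \cite{TYZ} on congruent numbers, and it depends on no conjecture.

\begin{lemma}[{Bhargava--Burungale, \cite[Lemma 2.2]{BB}}]
\label{L-BB}
Let $c$ be a rational number all of whose negative valuations are even. Assume that $0 < c < 1$, that $v_2(c) \ge 3$, and that the squarefree integer in $c\bQ^{\times 2}$ is congruent to $7$ modulo $8$. Then $(\ref{E-V})$ has a solution $(r, s, z) \in \bQ^3$.
\end{lemma}

\begin{remark}
\label{R-z}
For such $c$, neither $c$ nor $-c$ is a square, and $c \ne 1$. Hence every rational solution has $z \ne 0$.
\end{remark}

Let $\cV$ be the double cover of $\bP^1 \times \bP^1 \times \bP^1$ defined, in the total space of $\mathcal{O}(3, 2, 2)$, by
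\begin{align*}
\cV : z^2 = c_0(c_0 - c_1)(c_0^2r_1^4 - c_1^2r_0^4)(c_0^2s_1^4 - c_1^2s_0^4).
\end{align*}
It is a projective threefold over $\bQ$, and $(\ref{E-V})$ is its affine chart $c_0 = r_0 = s_0 = 1$. We write $c = c_1/c_0 : \cV \to \bP^1$. The valuation argument of \cite[Lemma 2.2]{BB} applies to the boundary of this chart as well.

\begin{lemma}
\label{L-pole}
Let $F$ be a field of characteristic zero with a discrete valuation $v : F^{\times} \to \bZ$. There is no point of $\cV(F)$ at which $c$ is an element of $F^{\times}$ of negative odd valuation.
\end{lemma}

\begin{proof}
At such a point, $(1 - c)(r_1^4 - c^2r_0^4)(s_1^4 - c^2s_0^4)$ is a square in $F$, where $(r_0, r_1)$ and $(s_0, s_1)$ are non-zero vectors in $F^2$. When they are finite, $v(r_1^4) \equiv 0$ and $v(c^2r_0^4) \equiv 2 \pmod{4}$. Hence the second factor is non-zero and has even valuation, and the same holds for the third. But $v(1 - c) = v(c)$ is odd, a contradiction.
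\end{proof}

The next lemma produces the valuations to which Lemma \ref{L-pole} will be applied.

\begin{lemma}
\label{L-odd}
Let $G$ be a monic separable complex polynomial of degree $4g + 2$. Let $\cZ$ be a test variety, and let $T \in \bC(\cZ)$ be non-constant. Then there is a prime divisor $\Delta \subset \cZ$ such that $\ord_{\Delta} G(T)$ is positive and odd.
\end{lemma}

\begin{proof}
The poles of $G(T)$ have even order because $\deg G$ is even. Suppose that its zeros also have even order. By purity of the branch locus, the normalization $\cZ'$ of $\cZ$ in $\bC(\cZ)(\sqrt{G(T)})$ is then a connected \'etale cover of degree at most $2$. It has a dominant rational map to the curve $y^2 = G(x)$, which has genus $2g \ge 2$.

If $\cZ$ is a curve, then $\cZ'$ has genus at most $2g - 1$, which is impossible. If $\cZ$ is an abelian variety, then so is $\cZ'$. Its image in the Jacobian of $y^2 = G(x)$ is a translate of an abelian subvariety, and so cannot be a curve of genus at least $2$.
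\end{proof}

\section{Infinitude of the pairs $(E, P)$}
\label{S-curves}

In this section, $D$ and $D'$ are distinct primes congruent to $1$ modulo $8$, each a square modulo the other. We consider elliptic curves
\begin{align*}
E : y^2 = x(x^2 + ax + b)
\end{align*}
over $\bQ$, with origin $O$, together with a point $P \in E(\bQ) \setminus \{O\}$. We say that $(E, P)$ is \textit{of type $(D, D')$} if
\begin{align*}
b \in D\bQ^{\times 2}, \qquad a^2 - 4b \in D\bQ^{\times 2}, \qquad x(P) \in D'\bQ^{\times 2}.
\end{align*}

\begin{lemma}
\label{L-curves}
There are infinitely many pairs $(E, P)$ of type $(D, D')$ such that the curves $E$ are pairwise non-isogenous over $\bC$.
\end{lemma}

\begin{proof}
The prime $D$ is the sum of an even square and an odd square. Hence the conic $a^2 = D(4\beta^2 + \gamma^2)$ has a rational point, and is isomorphic to $\bP^1_{\bQ}$. Take a rational solution with $\beta\gamma \ne 0$, and put $b = D\beta^2$. Then $a^2 - 4b = D\gamma^2$.

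We have $(D, D')_w = 1$ for every place $w$, so the conic $X^2 - DY^2 = D'W^2$ has infinitely many rational points. Scale one with $YW \ne 0$ so that $Y = \gamma$, and put $x_0 = (X - a)/2$. Then
\begin{align*}
x_0^2 + ax_0 + b = D'W^2/4.
\end{align*}
In particular $x_0 \ne 0$. Let $\delta = x_0(x_0^2 + ax_0 + b)$. The curve $y^2 = x(x^2 + a\delta x + b\delta^2)$ contains the point $(\delta x_0, \delta^2)$, and this pair is of type $(D, D')$.

The $j$-invariant of this curve is $256(\beta^2 + \gamma^2)^3/(\beta^4\gamma^2)$. This is a non-constant rational function on the first conic, so infinitely many primes occur in the denominators of its values at rational points. We can therefore choose the curves one after another so that each has potentially multiplicative reduction at a prime where all its predecessors have potentially good reduction. No two of them are isogenous over $\overline{\bQ}$, and hence no two are isogenous over $\bC$.
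\end{proof}

\begin{example}
Let $(D, D') = (17, 89)$. The curve
\begin{align*}
y^2 = x(x^2 - 17 \cdot 178x + 68 \cdot 178^2)
\end{align*}
and the point $P = (89 \cdot 49/4, \; 7 \cdot 89^2/8)$ form a pair of type $(17, 89)$.
\end{example}

Let $\epsilon \in \widehat{\bZ} = \prod_p \bZ_p$ be the element whose component is $1$ at $p = 2$ and $0$ at every odd $p$. For each prime $q$, the group $E(\bQ_q)$ is profinite. Hence $\epsilon P \in E(\bQ_q)$ is defined, and it is the $2$-primary component of $P$.

\begin{lemma}
\label{L-order}
Let $(E, P)$ be of type $(D, D')$. For every sufficiently large prime $q$ with $\leg{D}{q} = -1$, we have in $E(\bQ_q)$ that
\begin{align*}
\epsilon P =
\begin{cases}
O &\text{if $\leg{D'}{q} = 1$,} \\
(0, 0) &\text{if $\leg{D'}{q} = -1$.}
\end{cases}
\end{align*}
Moreover, $P$ has infinite order.
\end{lemma}

\begin{proof}
Take $q$ so large that $a \in \bZ_q$ and that $2$, $D'$, $b$, $a^2 - 4b$ and $x(P)$ lie in $\bZ_q^{\times}$. Then $E$ has good reduction at $q$. The kernel of reduction is a pro-$q$ group, so $E(\bQ_q)$ and $E(\bF_q)$ have the same $2$-primary part.

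Let $\alpha : E(\bF_q) \to \bF_q^{\times}/\bF_q^{\times 2}$ be the usual descent homomorphism \cite[Chapter X, \S 4]{Sil}. It sends $(x, y)$ to $x$ if $x \ne 0$, and $(0, 0)$ to $b$. Since $a^2 - 4b$ is not a square modulo $q$, the only point of order two in $E(\bF_q)$ is $(0, 0)$. Since $b$ is not a square modulo $q$, this point is not in the kernel of $\alpha$, and so it is not divisible by $2$. Thus the $2$-primary part is $\{O, (0, 0)\}$, and $\alpha$ is injective on it. As $\alpha(\epsilon P) = \alpha(P)$ is the class of $D'$, the formula follows.

If $P$ had finite order, then $\epsilon P$ would be a rational point independent of $q$. This is impossible, because both cases occur for infinitely many $q$.
\end{proof}

\section{Existence of the pairs $(T_1, T_2)$}
\label{S-primes}

We now construct the solutions of $(\ref{E-T})$ described in the introduction. The combination of the Green--Tao--Ziegler theorem with Hilbert reciprocity that we use follows Harpaz, Skorobogatov and Wittenberg \cite{HSW}.

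\begin{theorem}[{Green--Tao--Ziegler, \cite[Corollary 1.9]{GT1}, \cite{GT2}, \cite{GTZ}}]
\label{T-GTZ}
Let $\psi_1, \ldots, \psi_m$ be affine-linear forms in two variables with integer coefficients, whose homogeneous parts are pairwise non-proportional. Let $\cK \subset \bR^2$ be a non-empty open convex cone on which all the homogeneous parts are positive. Assume that for each prime $p$ there is $\mathbf{n} \in \bZ^2$ such that no $\psi_j(\mathbf{n})$ is divisible by $p$. Then there are infinitely many $\mathbf{n} \in \cK \cap \bZ^2$ such that every $\psi_j(\mathbf{n})$ is prime.
\end{theorem}

For a finite set $S$ of places of $\bQ$ containing $\infty$, let $\bZ_S$ denote the ring of $S$-integers.

\begin{lemma}
\label{L-forms}
Let $S$ be a finite set of places containing $\infty$ and all primes $p \le m$. Let $L_1, \ldots, L_m$ be binary linear forms over $\bZ_S$, each of which is non-zero modulo every prime outside $S$. For $w \in S$, let $\Omega_w \subset \bQ_w^2$ be a non-empty open set that is stable under multiplication by $\bQ_w^{\times 2}$. Then for every $B > 0$ there is a vector $\mathbf{x} \in \bQ^2$, lying in every $\Omega_w$, such that each $L_j(\mathbf{x})$ is the product of an element of $\bZ_S^{\times}$ and a prime $q_j \notin S$ with $q_j > B$.
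\end{lemma}

\begin{proof}
If two of the forms are proportional, their ratio lies in $\bZ_S^{\times}$, and we discard one of them. Choose a non-empty open convex cone $\cK$ whose closure, with the origin removed, lies in $\Omega_{\infty}$ and contains no zero of any $L_j$. After multiplying the forms by elements of $\bZ_S^{\times}$, we may assume that they have integer coefficients and are positive on $\cK$.

For finite $w \in S$, the set $\Omega_w$ meets $\bZ_w^2$. By the Chinese Remainder Theorem, there are $\mathbf{x}_0 \in \bZ^2$ with every $L_j(\mathbf{x}_0) \ne 0$, and a positive integer $M \in \bZ_S^{\times}$, such that
\begin{align*}
\mathbf{x}_0 + M\bZ_w^2 \subset \Omega_w \quad \text{and} \quad v_w(M) > v_w(L_j(\mathbf{x}_0))
\end{align*}
for all finite $w \in S$ and all $j$. Let $M_j$ be the largest positive divisor of $L_j(\mathbf{x}_0)$ lying in $\bZ_S^{\times}$, and put
\begin{align*}
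\psi_j(\mathbf{n}) := L_j(\mathbf{x}_0 + M\mathbf{n})/M_j.
\end{align*}
These forms have integer coefficients, and their values are not divisible by any prime in $S$. If $p \notin S$, each $\psi_j$ has exactly $p$ zeros in $\bF_p^2$, and $mp < p^2$. So Theorem \ref{T-GTZ} applies. As $\mathbf{n}$ tends to infinity in $\cK$, every $\psi_j(\mathbf{n})$ tends to infinity and $\mathbf{x} = \mathbf{x}_0 + M\mathbf{n}$ eventually lies in $\Omega_{\infty}$.
\end{proof}

Put $N := 4g + 2$. For the rest of the paper we fix the following data.
\begin{itemize}
\item[(A1)] Four distinct primes $D_1, D_1', D_2, D_2'$ greater than $4N$. We let $S$ consist of these primes, the primes $p \le 4N$, and $\infty$. We require that each of the four primes be a square in $\bQ_w$ for every other place $w \in S$.

\item[(A2)] Two sets $\Theta_1, \Theta_2$, each consisting of $N$ integers, such that for $i, \nu \in \{1, 2\}$ and $\theta \in \Theta_i$,
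\begin{align*}
\leg{\theta}{D_{\nu}} = -1 \quad \text{and} \quad \leg{\theta}{D_{\nu}'} = (-1)^{i - 1}.
\end{align*}
We put $\Theta := \Theta_1 \cup \Theta_2$ and $G_i(T) := \prod_{\theta \in \Theta_i}(T - \theta)$.

\item[(A3)] A power $\mu$ of $3/2$ with the following property. If $w \in \{2, \infty\}$ and $T \in \bQ_w$ satisfies $|T|_w \ge |\mu|_w/2$, then $G_1(T)$ and $G_2(T)$ are squares in $\bQ_w$ of absolute value greater than $1$.
\end{itemize}
To obtain (A1), choose the primes successively, each congruent to $1$ modulo $(4N)!$ and modulo its predecessors, and use quadratic reciprocity. The Chinese Remainder Theorem gives (A2). Any sufficiently high power of $3/2$ satisfies (A3), since the $G_i$ are monic of even degree.

The main result of this section follows. It is essential that the constant $C$ does not depend on $t$.

\begin{theorem}
\label{T-pairs}
There is a constant $C > 0$ with the following property. For every $t \in \bQ$ and every $B > 0$, there are $T_1, T_2 \in \bQ \setminus \Theta$ satisfying $(\ref{E-T})$ such that, for all $i, \nu \in \{1, 2\}$,
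\begin{itemize}
\item[(B1)] $|G_i(T_{\nu})|_w > 1/C$ for every $w \in S$;
\item[(B2)] $G_i(T_{\nu})$ is a square in $\bR$ and in $\bQ_2$; and
\item[(B3)] every prime $q \notin S$ at which $G_i(T_{\nu})$ has odd valuation satisfies
\begin{align*}
q > B, \qquad \leg{D_{\nu}}{q} = -1, \qquad \leg{D_{\nu}'}{q} = (-1)^{i - 1}.
\end{align*}
\end{itemize}
\end{theorem}

\begin{proof}
Equation $(\ref{E-T})$ says that $T_1$ and $T_2$ are exchanged by the involution
\begin{align}
\label{E-gamma}
\gamma_t(T) := t + \frac{\mu^2}{T - t}
\end{align}
of $\bP^1$.

$\bullet$ \textit{Step 1. The constant $C$.}

Fix a set $\Sigma$ of $2N + 1$ integers divisible by $D_1D_1'D_2D_2'$. By (A2), it is disjoint from $\Theta$. For $\tau \in \Sigma$, regard $t \mapsto \gamma_t(\tau)$ as a morphism $\bP^1 \to \bP^1$; it sends $\infty$ to $\infty$. For $w \in S$, the function
\begin{align*}
t \longmapsto \min_{\tau \in \Sigma} \; \max_{i = 1, 2} \; \max\left(|G_i(\tau)|_w^{-1}, \; |G_i(\gamma_t(\tau))|_w^{-1}\right)
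\end{align*}
is continuous from $\bP^1(\bQ_w)$ to $[0, \infty]$. It is finite at $t = \infty$. It is also finite at every other $t$, because the $2N + 1$ points $\gamma_t(\tau)$ are distinct while $\Theta$ has only $2N$ elements. By compactness it is bounded. Let $C > 1$ be greater than its maximum for every $w \in S$.

$\bullet$ \textit{Step 2. The linear forms.}

Write $t = u/v$ with $u, v$ coprime integers. Define linear forms in $\mathbf{x} = (x, y)$ by
\begin{align*}
X_1 &= x, & Y_1 &= y, \\
X_2 &= u(vx - uy) + \mu^2v^2y, & Y_2 &= v(vx - uy).
\end{align*}
Each pair $(X_{\nu}, Y_{\nu})$ is a system of coordinates on $\bQ^2$, and the ratios $T_{\nu} := X_{\nu}/Y_{\nu}$ satisfy $T_2 = \gamma_t(T_1)$. Consider the $4N$ forms
\begin{align*}
L_{\nu, \theta} := X_{\nu} - \theta Y_{\nu} \qquad (\nu \in \{1, 2\}, \; \theta \in \Theta).
\end{align*}
They have coefficients in $\bZ_S$, and they are non-zero modulo every prime $p \notin S$. This is clear for $\nu = 1$. For $\nu = 2$ we have
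\begin{align*}
L_{2, \theta} = (u - \theta v)(vx - uy) + \mu^2v^2y.
\end{align*}
If $p$ divides $v$, this reduces to $-u^2y$. Otherwise $vx - uy$ and $y$ are independent modulo $p$, and $\mu^2v^2$ is a unit at $p$.

$\bullet$ \textit{Step 3. The local conditions.}

For each $w \in S$ we choose a non-zero vector $\mathbf{x}_w \in \bQ_w^2$.

$\star$ \textit{Case 1. $w \in \{2, \infty\}$.} One of the two fixed points $t \pm \mu$ of $\gamma_t$ has absolute value at least $|\mu|_w/2$. Choose $\mathbf{x}_w$ so that $T_1$ and $T_2$ both equal this fixed point. By (A3), the inequalities (B1) and the conditions (B2) at $w$ hold at $\mathbf{x}_w$.

$\star$ \textit{Case 2. $w$ is an odd prime.} Let $\nu = 2$ if $w \in \{D_2, D_2'\}$, and let $\nu = 1$ otherwise. Take $\tau \in \Sigma$ attaining the minimum in Step 1, and choose $\mathbf{x}_w$ so that $(X_{\nu}, Y_{\nu}) = (\tau, 1)$. Then $\{T_1, T_2\} = \{\tau, \gamma_t(\tau)\}$, so the inequalities (B1) at $w$ hold at $\mathbf{x}_w$, with the value $\infty$ allowed on the left. If $w \in \{D_{\nu}, D_{\nu}'\}$, then $w$ divides $\tau$ and $-1$ is a square modulo $w$. Hence
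\begin{align}
\label{E-class}
L_{\nu, \theta} \in \theta\,\bQ_w^{\times 2} \qquad (\theta \in \Theta, \; w \in \{D_{\nu}, D_{\nu}'\})
\end{align}
at $\mathbf{x}_w$.

In both cases the conditions obtained hold on a neighbourhood of $\mathbf{x}_w$, and they are preserved under multiplication by $\bQ_w^{\times 2}$. Let $\Omega_w$ be the product of $\bQ_w^{\times 2}$ with such an open neighbourhood, with the two lines $Y_1Y_2 = 0$ removed.

$\bullet$ \textit{Step 4. Reciprocity.}

By Lemma \ref{L-forms}, there is $\mathbf{x} \in \bQ^2$ lying in every $\Omega_w$ such that each $L_{\nu, \theta}(\mathbf{x})$ is an $S$-unit times a prime $q_{\nu, \theta} > B$ outside $S$. The corresponding numbers $T_1, T_2$ lie in $\bQ \setminus \Theta$ and satisfy $(\ref{E-T})$, (B1) and (B2).

Let $D \in \{D_{\nu}, D_{\nu}'\}$. The symbol $(D, L_{\nu, \theta}(\mathbf{x}))_w$ is trivial for $w \in S \setminus \{D\}$ by (A1). It is also trivial for $w \notin S \cup \{q_{\nu, \theta}\}$, where both entries are units. The product formula and $(\ref{E-class})$ therefore give
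\begin{align*}
\leg{D}{q_{\nu, \theta}} = (D, L_{\nu, \theta}(\mathbf{x}))_D = \leg{\theta}{D}.
\end{align*}
Finally, $G_i(T_{\nu}) = Y_{\nu}^{-N}\prod_{\theta \in \Theta_i}L_{\nu, \theta}$ and $N$ is even. So a prime outside $S$ at which $G_i(T_{\nu})$ has odd valuation equals $q_{\nu, \theta}$ for some $\theta \in \Theta_i$. Now (B3) follows from (A2).
\end{proof}

\section{A family over the line}
\label{S-line}

In this section we treat the rational points of the affine line. Since the family will later be pulled back, we keep track of where it is smooth.

Let $\cY$ be a smooth projective geometrically integral variety over a number field $K \subset \bC$. An \textit{admissible family} over $\cY$ is a triple $(\cX, f, \cU)$ defined over $K$, where
\begin{itemize}
\item[(F1)] $\cX$ is a smooth projective geometrically integral variety, and $f : \cX \to \cY$ is a morphism with geometrically integral generic fibre;
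\item[(F2)] $\cU$ is a dense open subset of $\cX$ on which $f$ is smooth; and
\item[(F3)] $f$ satisfies $\mathrm{C}(g)$.
\end{itemize}
The family \textit{covers} a subset of $\cY(L)$ if that subset is contained in $f(\cU(L))$.

We will repeatedly use the following consequence of Hironaka's theorem. Given a smooth quasi-projective variety $\cU$ over $K$ and finitely many morphisms from $\cU$ to projective varieties, there is a smooth projective variety containing $\cU$ as a dense open subset to which all these morphisms extend.

\begin{theorem}
\label{T-line}
There is an admissible family over $\bP^1_{\bQ}$ that covers $\bA^1(\bQ)$.
\end{theorem}

\begin{proof}
We keep the data (A1)--(A3) and the constant $C$ of Theorem \ref{T-pairs}.

$\bullet$ \textit{Step 1. The elliptic curves and the constants.}

By (A1) and Lemma \ref{L-curves}, for each $\nu \in \{1, 2\}$ there are pairs $(E_{\nu k}, P_{\nu k})$ of type $(D_{\nu}, D_{\nu}')$, where $0 \le k \le g$, such that $E_{\nu 0}, \ldots, E_{\nu g}$ are pairwise non-isogenous over $\bC$. Fix $B$ so that Lemma \ref{L-order} holds for all these pairs when $q > B$. For $w \in S$, define a point of $E_{\nu k}(\bQ_w)$ by
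\begin{align*}
\Pi_{\nu k w} :=
\begin{cases}
\epsilon P_{\nu k} &\text{if $w$ is finite,} \\
P_{\nu k} &\text{if $w = \infty$.}
\end{cases}
\end{align*}
Choose distinct $\lambda_1, \lambda_2 \in \bQ^{\times}$, neither of which is the $x$-coordinate of any $\Pi_{\nu k w}$. On each of our curves, consider the functions
\begin{align*}
h_1 := \frac{1}{x - \lambda_1}, \qquad h_2 := \frac{x}{x - \lambda_2}.
\end{align*}
Thus $h_1$ vanishes at $O$, and $h_2$ vanishes at $(0, 0)$. Let $Z_i$ denote the finite set of zeros and poles of $h_i$. Since $Z_1 = x^{-1}\{\infty, \lambda_1\}$ and $Z_2 = x^{-1}\{0, \lambda_2\}$, we have
\begin{align}
\label{E-disjoint}
Z_1 \cap Z_2 = \emptyset.
\end{align}
Neither function has a pole at any $\Pi_{\nu k w}$. Choose $C'$ with $|h_i(\Pi_{\nu k w})|_w < C'$ for all $i, \nu, k$ and $w \in S$. By weak approximation, there is $\kappa \in 7\bQ^{\times 2}$ such that
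\begin{align}
\label{E-kappa}
|\kappa|_w \, C \, C'^2 < 1/8 \qquad \text{for all $w \in S$.}
\end{align}

$\bullet$ \textit{Step 2. The construction of $(\cX, f, \cU)$.}

Let $\cU_0$ be the variety of tuples $(t, T_1, T_2, (R_{\nu k}))$, where $t \in \bA^1$, the coordinates $T_1, T_2 \in \bA^1 \setminus \Theta$ satisfy $(\ref{E-T})$, and $R_{\nu k} \in E_{\nu k} \setminus (Z_1 \cup Z_2)$. Eliminating $T_2$ identifies $\cU_0$ with a dense open subset of $\bA^2 \times \prod E_{\nu k}$. For each triple $j = (i, \nu, k)$, the function
\begin{align}
\label{E-c}
c_j := \frac{\kappa \, h_i(R_{\nu k})^2}{G_i(T_{\nu})}
\end{align}
is regular and nowhere zero on $\cU_0$. Let $\cU$ be obtained from $\cU_0$ by adjoining, for each $j$, three variables $r_j, s_j, z_j$ subject to
\begin{align}
\label{E-U}
0 \ne z_j^2 = (1 - c_j)(r_j^4 - c_j^2)(s_j^4 - c_j^2).
\end{align}
Then $\cU$ is \'etale over the product of $\cU_0$ with an affine space, so the morphism $t : \cU \to \bA^1$ is smooth. On the geometric generic fibre of that product, the $j$-th right-hand side of $(\ref{E-U})$ vanishes to order one along $r_j^4 = c_j^2$, while the others do not vanish there. Hence the right-hand sides are independent modulo squares, and the generic fibre of $\cU \to \bA^1$ is geometrically integral. It follows that $\cU$ is geometrically integral.

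Let $\cX$ be a smooth projective compactification of $\cU$ to which the morphisms
\begin{align*}
t, T_1, T_2 : \cU \to \bP^1, \qquad R_{\nu k} : \cU \to E_{\nu k}, \qquad (c_j, r_j, s_j, z_j) : \cU \to \cV
\end{align*}
all extend. We keep the same names for the extensions, and put $f := t$. Then (F1) and (F2) hold. By density, the identity $T_2 = \gamma_t(T_1)$ holds on the whole open subset $t \ne \infty$ of $\cX$. For the same reason, $(\ref{E-c})$ holds wherever $R_{\nu k} \notin Z_i$ and $T_{\nu} \notin \Theta \cup \{\infty\}$.

$\bullet$ \textit{Step 3. The family covers $\bA^1(\bQ)$.}

Let $t \in \bQ$, and take $T_1, T_2$ as in Theorem \ref{T-pairs}, with $B$ as in Step 1. Fix $\nu$ and $k$, and write $(E, P) = (E_{\nu k}, P_{\nu k})$. Let $\mathcal{Q}_i$ be the finite set of primes outside $S$ at which $G_i(T_{\nu})$ has odd valuation. By (B3) and Lemma \ref{L-order}, the point $\epsilon P \in E(\bQ_q)$ equals $O$ for $q \in \mathcal{Q}_1$ and $(0, 0)$ for $q \in \mathcal{Q}_2$. In other words, it is a zero of $h_i$ for $q \in \mathcal{Q}_i$. Hence, if an integer $e$ is close enough to $\epsilon$ in $\widehat{\bZ}$, then for $i = 1, 2$ we have
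\begin{align}
\label{E-q}
v_q\left(\kappa \, h_i(eP)^2/G_i(T_{\nu})\right) &> 0 \quad &&\text{for all $q \in \mathcal{Q}_i$,} \\
\label{E-w}
|h_i(eP)|_w &< C' \quad &&\text{for all finite $w \in S$.}
\end{align}
These conditions hold for all $e$ in some progression $e_0 + M\bZ$ with $e_0$ odd and $M > 0$ even. The point $MP$ has infinite order and lies on the identity component of $E(\bR)$, which is a circle. The points $eP$ are therefore dense in the component containing $e_0P$, which is the component containing $P$. So $(\ref{E-w})$ also holds at $w = \infty$ for infinitely many $e$ in the progression. Choose one for which $eP \notin Z_1 \cup Z_2$, and put $R_{\nu k} := eP$.

Doing this for all $\nu$ and $k$ gives a rational point of $\cU_0$ above $t$. We check that each $c = c_j$ satisfies the hypotheses of Lemma \ref{L-BB}. By (B1), $(\ref{E-kappa})$ and $(\ref{E-w})$, we have $|c|_w < 1/8$ for every $w \in S$. Thus $c$ has positive valuation at the primes of $S$, and $v_2(c) \ge 3$. It has positive valuation at the primes of $\mathcal{Q}_i$ by $(\ref{E-q})$. Since $7 \in S$, it has even valuation at all other primes. By (B2), $c$ is positive and lies in $7\bQ_2^{\times 2}$. So $0 < c < 1$, and the squarefree integer in $c\bQ^{\times 2}$ is congruent to $7$ modulo $8$.

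By Lemma \ref{L-BB} and Remark \ref{R-z}, every equation $(\ref{E-U})$ has a rational solution. This gives a point of $\cU(\bQ)$ above $t$.

$\bullet$ \textit{Step 4. The morphism $f$ satisfies $\mathrm{C}(g)$.}

Let $\cZ$ be a test variety with function field $F$, and suppose that $\varphi : \cZ \dashrightarrow \cX_{\bC}$ is a rational map for which $f \circ \varphi$ is non-constant. The image of $\varphi$ need not meet $\cU$. Composing $\varphi$ with the morphisms of Step 2, we obtain a non-constant element $t \in F$, points $T_1, T_2 \in \bP^1(F)$ with $T_2 = \gamma_t(T_1)$, points of $\cV(F)$, and rational maps $R_{\nu k}$ from $\cZ$ to $E_{\nu k}$. The latter are morphisms because $\cZ$ is smooth.

By $(\ref{E-gamma})$, $\gamma_t(\tau)$ is a non-constant rational function of $t$ for every $\tau \in \bP^1(\bC)$, including $\tau = \infty$. Hence $T_1$ and $T_2$ are not both constant. Fix $\nu$ such that $T_{\nu}$ is a non-constant element of $F$. By Lemma \ref{L-odd}, for $i = 1, 2$ there is a prime divisor $\Delta_i \subset \cZ$ along which $G_i(T_{\nu})$ has positive odd order.

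We claim that
\begin{align}
\label{E-contract}
R_{\nu k}(\Delta_i) \subset Z_i \qquad \text{for $i = 1, 2$ and $0 \le k \le g$.}
\end{align}
If this fails for some $i$ and $k$, then $h_i(R_{\nu k})$ is an element of $F^{\times}$ of order zero along $\Delta_i$. For $j = (i, \nu, k)$, the generic point of $\cZ$ is then mapped into the open set on which $(\ref{E-c})$ holds. So $c_j$ is an element of $F^{\times}$ of negative odd order along $\Delta_i$. This contradicts Lemma \ref{L-pole}, and proves the claim.

By $(\ref{E-disjoint})$ and $(\ref{E-contract})$, every $R_{\nu k}$ is non-constant. There are two cases.

$\star$ \textit{Case 1. $\cZ$ is a curve of genus at most $g$.} The Jacobian of $\cZ$ has the $g + 1$ pairwise non-isogenous quotients $E_{\nu 0}, \ldots, E_{\nu g}$. This is impossible, since its dimension is at most $g$.

$\star$ \textit{Case 2. $\cZ$ is an abelian variety.} The map $(R_{\nu 0}, R_{\nu 1}) : \cZ \to E_{\nu 0} \times E_{\nu 1}$ is a translate of a homomorphism. It is surjective, because it is surjective on each factor and the factors are not isogenous. Its fibres therefore have codimension two. But $(\ref{E-contract})$ shows that it maps the divisor $\Delta_1$ to a point.

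Both cases are impossible, so (F3) holds.
\end{proof}

\section{Families over an arbitrary base}
\label{S-general}

We now deduce Theorem \ref{T-main} from Theorem \ref{T-line}. The first lemma provides rational functions that have no pole at any point of small degree.

\begin{lemma}
\label{L-norm}
Let $n$ and $e$ be positive integers. There are finitely many forms $Q_j \in \bQ[y_0, \ldots, y_n]$, all of the same positive degree and with no common zero in $\bP^n(\bC)$, such that no $Q_j$ has a zero in $\bP^n(L)$ when $[L : \bQ] \le e$.
\end{lemma}

\begin{proof}
Let $p > \max(n, e)$ be a prime, let $\omega = 2^{1/p}$, and put
\begin{align*}
Q := \mathrm{Norm}_{\bQ(\omega)/\bQ}(y_0 + y_1\omega + \cdots + y_n\omega^n).
\end{align*}
If $[L : \bQ] \le e$, then $\omega$ has degree $p$ over $L$, so $Q$ has no zero in $\bP^n(L)$. The same is true of its translates under $\mathrm{GL}_{n + 1}(\bQ)$. This group is Zariski dense in $\mathrm{GL}_{n + 1}(\bC)$, so the translates have no common complex zero. Finitely many of them already have this property.
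\end{proof}

\begin{lemma}
\label{L-base}
Let $e$ be a positive integer. Assume that there is an admissible family $(\cX_0, f_0, \cU_0)$ over $\bP^1_{\bQ}$ that covers $\bA^1(L)$ whenever $[L : \bQ] \le e$. Let $\cY$ be a smooth projective geometrically integral variety over a number field $K \subset \bC$. Then there is an admissible family over $\cY$ that covers $\cY(L)$ for every extension $L/K$ with $[L : \bQ] \le e$.
\end{lemma}

\begin{proof}
Embed $\cY$ in $\bP^n_K$, take the forms $Q_j$ of Lemma \ref{L-norm}, and discard those that vanish identically on $\cY$. The remaining forms have no common zero on $\cY$. The open set $\cY^{\circ}$ on which none of them vanishes is dense, and it contains $\cY(L)$ whenever $[L : \bQ] \le e$. Let $t_1, \ldots, t_m$ be the non-constant functions on $\cY$ of the form $M/Q_j$, where $M$ is a monomial of the same degree as $Q_j$. They are regular on $\cY^{\circ}$. Put
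\begin{align*}
\cU := \left\{(y, u_1, \ldots, u_m) \in \cY^{\circ} \times (\cU_{0, K})^m : f_0(u_l) = t_l(y) \; \text{for all $l$}\right\}.
\end{align*}
The projection $\cU \to \cY$ is smooth. Since the $t_l$ are non-constant, its generic fibre is a product of base changes of the generic fibre of $\cU_0 \to \bP^1$, and so is geometrically integral. Hence $\cU$ is smooth and geometrically integral. By assumption, $\cU(L) \to \cY(L)$ is surjective whenever $[L : \bQ] \le e$.

Let $\cX$ be a smooth projective compactification of $\cU$ on which the projections extend to morphisms $f : \cX \to \cY$ and $\pi_l : \cX \to \cX_{0, K}$. It remains to verify (F3). Let $\varphi$ be a rational map from a test variety to $\cX_{\bC}$, and suppose that $f \circ \varphi$ is non-constant. Choose $j$ such that $Q_j$ does not vanish identically on the image of $f \circ \varphi$. The functions $M/Q_j$ embed the open set $Q_j \ne 0$ in an affine space, so one of them, say $t_l$, is non-constant on that image. By density, $f_0 \circ \pi_l = t_l \circ f$ above the open set $Q_j \ne 0$. Thus $f_0 \circ (\pi_l \circ \varphi)$ is non-constant, which contradicts property $\mathrm{C}(g)$ of $f_0$.
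\end{proof}

To reach points of higher degree, we apply Lemma \ref{L-base} to the space of polynomials that vanish at them.

\begin{lemma}
\label{L-degree}
For every positive integer $e$, there is an admissible family over $\bP^1_{\bQ}$ that covers $\bP^1(L)$ whenever $[L : \bQ] \le e$.
\end{lemma}

\begin{proof}
Regard $\bP^e_{\bQ}$ as the space of non-zero binary forms of degree $e$ up to scalars. By Theorem \ref{T-line} and Lemma \ref{L-base}, there is an admissible family $(\cX', f', \cU')$ over $\bP^e_{\bQ}$ that covers $\bP^e(\bQ)$. Let
\begin{align*}
\cB := \{(t, H) \in \bP^1 \times \bP^e : H(t) = 0\}.
\end{align*}
The projection $\cB \to \bP^1$ is a $\bP^{e - 1}$-bundle, and the projection $\cB \to \bP^e$ is finite and surjective. Put $\cU := \cB \times_{\bP^e} \cU'$. The morphisms $\cU \to \cB$ and $\cB \to \bP^1$ are both smooth with geometrically integral generic fibre, and hence so is their composite. In particular $\cU$ is smooth and geometrically integral. Let $\cX$ be a smooth projective compactification of $\cU$ to which the projections to $\cB$ and $\cX'$ extend, and let $f : \cX \to \cB \to \bP^1$ be the composite.

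Let $t \in \bP^1(L)$ with $[L : \bQ] \le e$. There is a non-zero binary form $H$ of degree $e$ with rational coefficients such that $H(t) = 0$. Choose $u \in \cU'(\bQ)$ above $H$. Then $((t, H), u)$ is a point of $\cU(L)$ above $t$.

Now let $\varphi$ be a rational map from a test variety to $\cX_{\bC}$. Its composite with $\cX \to \bP^e$ factors through $f'$, and so is constant. Since $\cB \to \bP^e$ is finite, its composite with $\cX \to \cB$ is constant too. Hence $f \circ \varphi$ is constant.
\end{proof}

We can now prove the main theorem, in a slightly more precise form.

\begin{theorem}
\label{T-final}
Let $\cY$ be a smooth projective geometrically integral variety over a number field $K \subset \bC$, and let $d, g$ be positive integers. Then there is an admissible family $(\cX, f, \cU)$ over $\cY$ that covers $\cY(L)$ for every extension $L/K$ of degree at most $d$.
\end{theorem}

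\begin{proof}
Apply Lemma \ref{L-degree} and then Lemma \ref{L-base}, both with $e = d[K : \bQ]$.
\end{proof}

\begin{corollary}
\label{C-pseudo}
Let $\cY$ be a smooth projective geometrically integral variety of positive dimension over a number field $K \subset \bC$, and let $d$ be a positive integer. Then there is a morphism $f : \cX \to \cY$ of smooth projective varieties over $K$, with geometrically integral generic fibre, that is surjective on $L$-points whenever $[L : K] \le d$ and has no pseudosection.
\end{corollary}

\begin{proof}
Fix a projective embedding of $\cY$. Apply Theorem \ref{T-final} with $g$ at least the genus of a general one-dimensional linear section $\Gamma$ of $\cY_{\bC}$; if $\cY$ is a curve, then $\Gamma = \cY_{\bC}$. A pseudosection would restrict to a proper family over $\Gamma$ with rationally connected general fibre. Such a family has a section by \cite{GHS}, and this contradicts $\mathrm{C}(g)$.
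\end{proof}

\begin{corollary}
\label{C-dense}
For every $g \ge 1$, there is a smooth projective geometrically integral variety over $\bQ$, with Zariski dense rational points, that has a non-constant morphism to $\bP^1$ satisfying $\mathrm{C}(g)$.
\end{corollary}

\begin{proof}
Let $(\cX, f, \cU)$ be as in Theorem \ref{T-line}. Since $f(\cX(\bQ))$ is infinite, $f$ is non-constant on some irreducible component of the Zariski closure of $\cX(\bQ)$. This component has dense rational points, so it is geometrically integral. Take a projective resolution of its singularities. The rational points remain dense, and $\mathrm{C}(g)$ is inherited because the morphism to $\bP^1$ factors through $f$.
\end{proof}

\begin{remark}
The dimension of $\cX$ in Theorem \ref{T-final} grows with $d$. Lemma \ref{L-BB} produces points only over $\bQ$, so in Lemma \ref{L-degree} we have to describe a point of degree $e$ by $e$ rational parameters. For this reason the method does not give a single family that works in all degrees, and we do not settle the question of Graber, Harris, Mazur and Starr in its original form. Corollary \ref{C-pseudo} shows that an affirmative answer would have to use points whose degree is not bounded in terms of the ground field and the base.
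\end{remark}

\end{document}
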